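\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\S}{{\mathbb S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\exval}[1]{\langle\, #1 \,\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lmm}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\def\qed{\hfill$\Box$\par\medskip}

\begin{document}

\title{Self-Duality for the Multi-Component Asymmetric Simple Exclusion Process with Two Open Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the asymmetric simple exclusion process (ASEP) with species $-n,\dots,n$ on a finite lattice whose two boundaries reverse the sign of a particle with rates $\alpha,\beta,\gamma,\delta$. It includes the two-component ASEP with semi-permeable boundaries and the usual open ASEP. We prove that the process, taken together with its boundary currents, is self-dual with respect to an explicit product function. No relation between the rates is needed. We then show in two ways that the currents cannot be removed. First, away from an explicit set of rates, every self-duality that holds bond by bond and ignores the currents is trivial. Second, for all but finitely many values of the asymmetry, we determine the factorization of the characteristic polynomial of the current-tilted open ASEP as a polynomial in the boundary rates. Our duality accounts for every factorization that occurs. Without tilt, the non-zero eigenvalues are the roots of one irreducible polynomial of degree $2^L-1$.
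\\[.3cm]\textbf{Keywords:} Asymmetric simple exclusion process; Open boundaries; Second class particles; Duality
\\[.3cm]\textbf{AMS subject classifications:} 82C20. Secondary: 60K35, 82C23
\end{abstract}

\section{Introduction}

Let every site of the lattice $\Lambda=\{1,\dots,L\}$ carry one of the labels $-n,\dots,n$, where $0$ stands for a vacancy. Neighbouring labels are exchanged, and a label at either end of the lattice may change its sign. For labels $a>b$ and $c>0$ the transitions are
\begin{equation}\label{rates}
\begin{array}{lllll}
\mbox{bulk:} & ab\to ba & \mbox{with rate } r, & ba\to ab & \mbox{with rate } \ell,\\
\mbox{site } 1: & -c\to c & \mbox{with rate } \alpha, & c\to -c & \mbox{with rate } \gamma,\\
\mbox{site } L: & c\to -c & \mbox{with rate } \beta, & -c\to c & \mbox{with rate } \delta.
\end{array}
\end{equation}
We take $r,\ell>0$ and $\alpha,\beta,\gamma,\delta\geq0$, and we put $\tau=\ell/r$. The stationary state of this process was studied in \cite{CGGW}. For $n=1$, with $A=1$ and $B=-1$, it is the two-component ASEP of Belitsky and Sch\"utz \cite{BS15} with open boundaries. In the language of second-class particles, first-class particles enter and leave the lattice while second-class particles are reflected. If in addition the label $0$ is absent, one has the usual open ASEP.

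Our aim is to prove self-duality for this process with both boundaries open, and to find out whether the boundary currents that enter the duality function are really needed.

For closed boundaries, self-duality was derived from quantum algebra symmetry by Sch\"utz \cite{Schu97} for one species, and by Belitsky and Sch\"utz \cite{BS15} and Kuan \cite{Kuan16} for two. It was then extended to any number of species \cite{BS18,Kuan18} and to orthogonal duality functions \cite{FKZ}. Open boundaries break the symmetry, and the self-duality of \eqref{rates} for $n=1$ is posed as an open problem in \cite{BS18}.

Two earlier results are closest to ours. Kuan \cite{Kuan20} used a coideal subalgebra to prove self-duality of \eqref{rates} for $n=1$ and \emph{one} open boundary, see also \cite{Kuan21}. Barraquand and Corwin \cite{BC} found a duality for the single-species ASEP with two open boundaries, under Liggett's condition $\alpha/r+\gamma/\ell=1$ and its analogue at the right end. Their duality function contains the integrated current, an idea that we adopt. They remark that their function does not seem to give a duality without Liggett's condition. A reverse duality on special parameter manifolds was obtained in \cite{Schu22}, and the difficulties of the general case are described in \cite{Ohku}.

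Here we prove self-duality for two open boundaries, any $n$ and arbitrary positive boundary rates (Theorem \ref{T:dual}). The resulting closed equations remain valid when some of the rates vanish. The number of dual particles is conserved, because they change sign at the boundary instead of leaving.

One would like to have such a duality without the currents. We show that this is impossible in two precise senses (Theorems \ref{T:local} and \ref{T:irred}). The second of these results involves invariant subspaces of the open ASEP with a current-counting fugacity $z=\tau^m$. The existence and dimension of such subspaces are known from the Bethe ansatz and the two-boundary Temperley--Lieb algebra \cite{Nich,Base,dGN,Simo}. In \cite{dGN} it is also shown that generically no proper subspace is invariant under \emph{all} local generators. We prove a stronger kind of converse, which concerns their sum alone and so applies to dualities of any form.

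Sec.~2 fixes the notation and Sec.~3 contains the results. The few general facts that we use are collected in Sec.~4. The proofs are given in Sec.~5.

\section{The multi-component ASEP with open boundaries}

\subsection{State space and configurations}

Let $L\geq2$ and $\S=\{-n,\dots,n\}$. A configuration is an element $\eta=(\eta_1,\dots,\eta_L)$ of $\S^L$. We write $\eta^{x,x+1}$ for $\eta$ with the labels at $x$ and $x+1$ exchanged, and $\eta^x$ for $\eta$ with the sign at $x$ reversed. We use $\sgn(0)=0$.

\begin{df}
For $c\geq1$ let
\[
M_c(\eta)=\#\{x:|\eta_x|\geq c\},\qquad N^-_c(\eta)=\#\{x:\eta_x=-c\}.
\]
A \emph{sector} is the set of all configurations with given values of $M_1,\dots,M_n$.
\end{df}

The numbers $M_c$ are conserved, and $M_{n+1}=0$. The current $J_c$ counts the transitions $c\to-c$ at site $L$ minus the transitions $-c\to c$ at site $L$. We put $J_{\geq c}=J_c+\dots+J_n$. Extended configurations are denoted by $\hat\eta=(\eta,J)$ and $\hat\xi=(\xi,j)$, with $J,j\in\Z^n$.

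\subsection{Definition of the process}

The generator of $\hat\eta_t$ is $\cL=\sum_{x=0}^L\cL_x$. With the unit vectors $e_c$ of $\Z^n$ and for $1\leq x<L$,
\begin{align*}
\cL_0f(\hat\eta)&=\big(\alpha\one_{\eta_1<0}+\gamma\one_{\eta_1>0}\big)\big[f(\eta^1,J)-f(\hat\eta)\big],\\
\cL_xf(\hat\eta)&=\big(r\one_{\eta_x>\eta_{x+1}}+\ell\one_{\eta_x<\eta_{x+1}}\big)\big[f(\eta^{x,x+1},J)-f(\hat\eta)\big],\\
\cL_Lf(\hat\eta)&=\big(\beta\one_{\eta_L>0}+\delta\one_{\eta_L<0}\big)\big[f(\eta^L,J+\sgn(\eta_L)e_{|\eta_L|})-f(\hat\eta)\big].
\end{align*}
We denote by $p_t(\hat\eta,\hat\eta')$ the transition probability from $\hat\eta$ to $\hat\eta'$, and by $\exval{\cdot}_{\hat\eta}$ the expectation for the process started at $\hat\eta$.

For fugacities $z=(z_1,\dots,z_n)$ in $\C\setminus\{0\}$ write $z^J=\prod_cz_c^{J_c}$. The \emph{tilted generator} $W_z$ is the finite matrix defined by
\begin{equation}\label{tilt}
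\cL\big(z^Jf(\eta)\big)=z^J\,(W_zf)(\eta).
\end{equation}
If all $z_c=1$, it is the generator of $\eta_t$.

\begin{df}
A function $D(\hat\xi,\hat\eta)$ is a \emph{local self-duality function} if, for each $x=0,\dots,L$, the operator $\cL_x$ gives the same result whether it acts on the first or on the second argument of $D$.
\end{df}

The dualities that come from quantum algebra symmetry are local, since the symmetry holds bond by bond.

\section{Results}

For the first two statements we assume that
\begin{equation}\label{uv}
\alpha=u\gamma,\qquad \beta=v\delta\qquad\mbox{for some } u,v>0 .
\end{equation}
This holds for all positive boundary rates. It also holds if one or both boundaries are closed. The process $\eta_t$ is in general not reversible, but the extended process is. This is a form of the Gallavotti--Cohen symmetry \cite{LS}.

\begin{prop}\label{P:rev}
Under \eqref{uv} the process $\hat\eta_t$ has the (non-normalizable) reversible measure
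\[
\pi(\hat\eta)=\tau^{E(\eta)}\prod_{c=1}^n u^{-N_c^-(\eta)}\Big(uv\,\tau^{M_c(\eta)+M_{c+1}(\eta)+1-2L}\Big)^{J_c},
\]
where $E(\eta)=\frac12\sum_{x<y}[\sgn(\eta_x-\eta_y)-\sgn(\eta_x+\eta_y)]$.
\end{prop}

To state the duality we put $Q_x^0=1$ and, for $c\geq1$,
\begin{equation}\label{Qx}
\begin{aligned}
Q_x^{c}(\hat\eta)&=\one_{\eta_x\geq c}\;\tau^{J_{\geq c}+\#\{y>x\,:\,\eta_y\geq c\}},\\
Q_x^{-c}(\hat\eta)&=\one_{\eta_x\leq-c}\;\tau^{J_{\geq c}-\#\{y>x\,:\,\eta_y\leq-c\}}.
\end{aligned}
\end{equation}
For a second configuration $\xi$ we define
\[
Q_\xi=\prod_{x=1}^LQ_x^{\xi_x},\qquad
\Phi(\xi)=\frac12\sum_{y=1}^L\sgn(\xi_y)\big(y-1+\#\{x<y:\xi_x=0\}\big).
\]

\begin{theo}\label{T:dual}
Under \eqref{uv} the function
\begin{equation}\label{D}
D(\hat\xi,\hat\eta)=\tau^{\Phi(\xi)}\,Q_\xi(\hat\eta)\prod_{c=1}^n\Big(u\tau^{M_c(\eta)-1}\Big)^{N_c^-(\xi)}\bigg(\frac{\tau^{2L-1-M_1(\xi)-M_c(\eta)}}{uv}\bigg)^{j_c}
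\end{equation}
is a local self-duality function, and for all $t\geq0$
\begin{equation}\label{dualt}
\exval{D(\hat\xi,\hat\eta_t)}_{\hat\eta}=\exval{D(\hat\xi_t,\hat\eta)}_{\hat\xi}.
\end{equation}
Here $\hat\xi_t$ is the same process as $\hat\eta_t$, with the same rates.
\end{theo}

For $n=1$ and closed boundaries, \eqref{D} is the duality function of \cite{BS15} with $q^{-2}=\tau$, up to conserved factors. If only the right boundary is closed, the currents are constant and drop out. For $n=1$ this is the case treated in \cite{Kuan20}.

The parameters $u$ and $v$ cancel in the product
\[
S(\hat\xi,\hat\eta):=\pi(\hat\xi)D(\hat\xi,\hat\eta),
\]
so $S$ does not depend on the boundary rates. This allows us to drop \eqref{uv}.

\begin{cor}\label{C:S}
For all $\alpha,\beta,\gamma,\delta\geq0$,
\begin{equation}\label{Seq}
\exval{S(\hat\xi,\hat\eta_t)}_{\hat\eta}=\sum_{\hat\xi'}S(\hat\xi',\hat\eta)\,p_t(\hat\xi',\hat\xi).
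\end{equation}
\end{cor}

Consider in particular the open ASEP, that is, $n=1$ and $\eta\in\{-1,1\}^L$. Its height function $h(x)=J+\#\{y>x:\eta_y=1\}$ satisfies
\[
\tau^{h(x)}=Q_x^{1}+\tau^{L-x}Q_x^{-1}.
\]
Hence \eqref{Seq} expresses the expectation of $\tau^{h(x_1)+\dots+h(x_m)}$, for distinct sites $x_i$, through the transition probabilities of $m$ signed particles. These are moments of the kind studied in \cite{BC}, now without Liggett's condition.

We turn to the question whether the currents can be avoided. Every matrix is similar to its transpose, so $\eta_t$ always has some self-duality function of full rank. A meaningful answer must therefore ask either for locality or for a small dual. We begin with locality.

\begin{theo}\label{T:local}
Let $\tau\neq1$ and $\alpha,\beta>0$, and suppose that
\begin{equation}\label{nonres}
\alpha\beta\neq\gamma\delta\,\tau^k\qquad\mbox{for } k=0,1,\dots,2L-2 .
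\end{equation}
Then every local self-duality function $D(\xi,\eta)$ that does not depend on the currents is constant on each product of two sectors.
\end{theo}

Condition \eqref{nonres} cannot be omitted. If $n=1$ and $\alpha\beta=\gamma\delta\tau^{2L-1-M}$ with $1\leq M\leq L$, then $\pi$ does not depend on $J$ in the sector $M_1=M$. There $\one_{\xi=\eta}/\pi(\eta)$ is a non-constant local self-duality function.

Next we give up locality and consider the open ASEP with $r=1$. From now on $W_z$ denotes its $2^L\times2^L$ tilted generator, and
\[
\chi_z=\det(\lambda-W_z)\in\C[\lambda,\alpha,\beta,\gamma,\delta],\qquad \Delta_m=\sum_{k=0}^m\binom Lk .
\]
Let $V_m$ be the space of functions on $\{-1,1\}^L$ spanned by the $Q_\xi(\cdot,0)$ with $M_1(\xi)=m$.

\begin{theo}\label{T:irred}
For each $L\geq3$ there is a finite set $\mathcal E_L$ of algebraic numbers such that the following holds for all $\tau\in(0,\infty)\setminus\mathcal E_L$ and all $z\in\C\setminus\{0\}$.
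\begin{enumerate}
\item[(a)] If $z\notin\{1,\tau,\dots,\tau^{L-1}\}$, then $\chi_z$ is irreducible.
\item[(b)] If $z=\tau^m$ with $0\leq m\leq L-1$, then $\chi_z$ is the product of two irreducible polynomials, of degrees $\Delta_m$ and $2^L-\Delta_m$. The first is the characteristic polynomial of $W_z$ on the invariant subspace $V_m$.
\end{enumerate}
In particular, for the untilted open ASEP, $\chi_1/\lambda$ is irreducible of degree $2^L-1$.
\end{theo}

Thus the duality of Theorem \ref{T:dual} produces every factorization of $\chi_z$ that there is. This bounds the size of any dual, Markovian or not.

\begin{cor}\label{C:size}
Let $L,\tau,z$ be as in Theorem \ref{T:irred}, and let $O$ be a non-empty connected open set of positive boundary rates. Let $G$ be a $p\times p$ matrix whose entries are analytic on $O$ and generate an extension of $\C(\alpha,\beta,\gamma,\delta)$ of finite degree $e$. Suppose that at each point of $O$ there are functions $f_1,\dots,f_p$ of $\eta$, not all zero, with
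\[
W_zf_i=\sum_{i'}G_{ii'}f_{i'} .
\]
Then $ep\geq2^L$ in case (a), and $ep\geq\min(\Delta_m,2^L-\Delta_m)$ in case (b). If $z=1$ and at each point of $O$ some $f_i$ is non-constant, then $ep\geq2^L-1$.
\end{cor}

For example, a non-trivial dual of the open ASEP that ignores the current and has rates rational in $\alpha,\beta,\gamma,\delta$ needs at least $2^L-1$ states. With the weight $\tau^{mJ}$, on the other hand, $\Delta_m\leq(L+1)^m$ functions suffice.

Theorem \ref{T:irred} and Corollary \ref{C:size} concern variable boundary rates. They do not exclude dualities on special manifolds, such as those of \cite{Schu22}. We have not determined whether $\mathcal E_L$ contains positive numbers other than $1$. We also do not know the analogue of Theorem \ref{T:irred} in sectors with vacancies or with several species. There only Theorem \ref{T:local} applies.

\section{Some tools}

\subsection{Duality in matrix form}\label{S:matrix}

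The number of jumps up to time $t$ is dominated by a Poisson variable. Therefore \eqref{tilt} integrates to
\begin{equation}\label{FK}
\exval{z^{J_t}f(\eta_t)}_{\hat\eta}=z^J(\rme^{tW_z}f)(\eta).
\end{equation}
Suppose that $D=y^jz^JD_0(\xi,\eta)$ on a product of two sectors, with constant fugacities $y$ and $z$. If $D$ is a local self-duality function, summing over $x$ gives $W_yD_0=D_0W_z^T$. Hence $\rme^{tW_y}D_0=D_0(\rme^{tW_z})^T$, which by \eqref{FK} is \eqref{dualt}.

\subsection{Two facts from algebraic geometry}

\noindent(F1) The reducible forms of a given degree in a given number of variables make up a Zariski closed subset of the projective space of all such forms. Indeed, they are the union of the images of finitely many multiplication maps, each defined on a product of projective spaces.

\medskip
\noindent(F2) Let $C$ be an irreducible, possibly singular, complex projective plane curve of degree $d$. Then the monodromy group of the $d$ points in which $C$ meets a general line is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. This group equals the Galois group of these points over the function field of the dual plane \cite{Harr}.

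\section{Proofs}

\subsection{Proof of Proposition \ref{P:rev}}

An exchange $ab\to ba$ with $a>b$ lowers $E$ by one, so it multiplies $\pi$ by $r/\ell$. Each term of $E$ is even in $\eta_x$. Hence a flip $c\to-c$ at site $1$ leaves $E$ unchanged and multiplies $\pi$ by $1/u$. A flip $c\to-c$ at site $L$ raises $E$ by
\begin{align*}
\sum_{x<L}[\sgn(\eta_x+c)-\sgn(\eta_x-c)]&=2(L-M_c)+(M_c-M_{c+1}-1)\\
&=2L-1-M_c-M_{c+1}.
\end{align*}
It also raises $N_c^-$ and $J_c$ by one, so it multiplies $\pi$ by $v$. By \eqref{uv} these are the detailed balance relations. \qed

\subsection{Proof of Theorem \ref{T:dual} and Corollary \ref{C:S}}

\subsubsection{Technical lemma}

\begin{lmm}\label{L:Q}
The following identities hold for arbitrary rates.
\begin{enumerate}
\item[(a)] Let $\xi_x>\xi_{x+1}$ and $\xi'=\xi^{x,x+1}$. Put $\omega=1$ if $\sgn\xi_x=\sgn\xi_{x+1}$, and $\omega=\tau$ otherwise. Then
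\[
\cL_xQ_\xi=r(\omega Q_{\xi'}-Q_\xi),\qquad \cL_x(\omega Q_{\xi'})=\ell(Q_\xi-\omega Q_{\xi'}).
\]
\item[(b)] Let $\xi_1=c>0$, $\xi'=\xi^1$ and $\omega=\tau^{M_c(\eta)-1}$. Then
\[
\cL_0Q_\xi=\alpha\omega Q_{\xi'}-\gamma Q_\xi=-\cL_0(\omega Q_{\xi'}).
\]
\item[(c)] Let $\xi_L=c>0$, $\xi'=\xi^L$ and $\omega=\tau^{-1}$. Then
\[
\cL_LQ_\xi=\delta\omega Q_{\xi'}-\beta Q_\xi=-\cL_L(\omega Q_{\xi'}).
\]
\item[(d)] $\cL_xQ_\xi=0$ if $\xi_x=\xi_{x+1}$, $\cL_0Q_\xi=0$ if $\xi_1=0$, and $\cL_LQ_\xi=0$ if $\xi_L=0$.
\end{enumerate}
\end{lmm}

{\it Proof:} We start with the bulk. Let $I_0=\S$, and for $c>0$ let $I_c=\{s\in\S:s\geq c\}$ and $I_{-c}=\{s\in\S:s\leq-c\}$. Put $a=\xi_x$ and $b=\xi_{x+1}$. By \eqref{Qx},
\[
Q_\xi=R\,f_{ab}(\eta_x,\eta_{x+1}),\qquad Q_{\xi^{x,x+1}}=R\,f_{ba}(\eta_x,\eta_{x+1}),
\]
where the common factor $R$ is invariant under $\eta\to\eta^{x,x+1}$ and
\[
f_{ab}(s,s')=\one_{I_a}(s)\,\one_{I_b}(s')\,\tau^{\sgn(a)\one_{I_a}(s')}.
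\]
For $a=b$ this function is symmetric, which gives the first claim in (d). For $a>b$ one has
\begin{equation}\label{UV}
f_{ab}=g+C\,\one_{U\times V},\qquad \omega f_{ba}=g+C\tau\,\one_{V\times U},
\end{equation}
with the following data:
\[
\begin{array}{l|ccccc}
 & U & V & C & g & \omega\\ \hline
a>0>b & I_a & I_b & 1 & 0 & \tau\\
a>b\geq0 & I_a & I_b\setminus I_a & 1 & \tau\one_{U\times U} & \tau^{1-\sgn b}\\
0\geq a>b & I_a\setminus I_b & I_b & \tau^{\sgn a} & C\one_{V\times V} & \tau^{1+\sgn a}
\end{array}
\]
In each case $g$ is symmetric and every element of $U$ exceeds every element of $V$. Hence $\cL_xg=0$ and
\[
\cL_x\one_{U\times V}=\ell\one_{V\times U}-r\one_{U\times V}=-\cL_x\one_{V\times U}.
\]
Inserting this in \eqref{UV} and using $\ell=r\tau$ gives (a).

A flip at site $1$ affects only the factor $Q_1^{\xi_1}$, and only through its indicator. We have
\[
\cL_0\one_{\eta_1\geq c}=\alpha\one_{\eta_1\leq-c}-\gamma\one_{\eta_1\geq c}=-\cL_0\one_{\eta_1\leq-c}.
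\]
On the set $|\eta_1|\geq c$, the exponent of $\tau$ in $Q_1^c$ exceeds that in $Q_1^{-c}$ by $M_c(\eta)-1$. This proves (b) and the second claim in (d).

A flip at site $L$ does not change $Q_x^{\pm c}$ for $x<L$. Indeed, if $|\eta_L|<c$ nothing in \eqref{Qx} changes, and if $|\eta_L|\geq c$ the change of $J_{\geq c}$ cancels the change in the number of particles. For the last factor, direct computation gives
\[
\cL_LQ_L^c=\delta\tau^{-1}Q_L^{-c}-\beta Q_L^c,\qquad \cL_LQ_L^{-c}=\beta\tau Q_L^c-\delta Q_L^{-c}.
\]
This proves (c) and the rest of (d). \qed

\subsubsection{Main steps}

Write $D=w(\hat\xi)Q_\xi(\hat\eta)$. The weight $w$ depends on $\hat\eta$ only through conserved quantities. Let $\hat\xi\to\hat\xi'$ be the transition in part (a), (b) or (c) of Lemma \ref{L:Q}, where in (c) also $j_c$ increases by one.

In (a), $\Phi$ increases by one if the two labels differ in $\sgn$, and is otherwise unchanged. In (b), $\Phi$ is unchanged. In (c), $\Phi$ decreases by $2L-1-M_1(\xi)$. From \eqref{D} we therefore obtain, in the three cases,
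\[
\frac{w(\hat\xi')}{w(\hat\xi)}=\omega,\qquad \frac{w(\hat\xi')}{w(\hat\xi)}=u\omega,\qquad \frac{w(\hat\xi')}{w(\hat\xi)}=\frac{\omega}{v}.
\]
Abbreviate $D=D(\hat\xi,\cdot)$ and $D'=D(\hat\xi',\cdot)$. By Lemma \ref{L:Q} and \eqref{uv},
\begin{align*}
\cL_xD&=r(D'-D), & \cL_xD'&=\ell(D-D'),\\
\cL_0D&=\gamma(D'-D), & \cL_0D'&=\alpha(D-D'),\\
\cL_LD&=\beta(D'-D), & \cL_LD'&=\delta(D-D').
\end{align*}
The right-hand sides are the actions of the same local generators on the first argument. Together with part (d) of the lemma, this shows that $D$ is a local self-duality function.

On a product of two sectors $D$ has the form required in Sec.~\ref{S:matrix}, with $z_c=\tau^{M_1(\xi)-M_{c+1}(\xi)}$. This proves \eqref{dualt}.

For positive rates, multiply \eqref{dualt} by $\pi(\hat\xi)$ and use $\pi(\hat\xi)p_t(\hat\xi,\hat\xi')=\pi(\hat\xi')p_t(\hat\xi',\hat\xi)$. This gives \eqref{Seq}. The function $S$ is independent of the boundary rates and exponential in the currents. By \eqref{FK} and invariance under shifts of the currents, both sides of \eqref{Seq} are finite linear combinations of entries of exponentials of tilted generators. They are thus continuous in the rates, and Corollary \ref{C:S} follows. \qed

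\subsection{Proof of Theorem \ref{T:local}}

\subsubsection{Reformulation of the problem}

We regard the $\cL_x$ as matrices acting on functions of $\eta$ alone, and define
\[
T_0=1+\cL_0/\alpha,\qquad T_x=1+\cL_x/r\quad(1\leq x<L),\qquad T_L=1+\cL_L/\beta .
\]
These are Hecke algebra generators in the probabilistic normalization of \cite{Bufe}. The operator $Y$ below is a variant of the Murphy elements used in \cite{dGN}. No Hecke relations will be needed.

We read a matrix entry as the weight of a step, which may be negative, and we read products from left to right. The steps are as follows.
\begin{itemize}
\item $T_x$ exchanges $\eta_x$ and $\eta_{x+1}$ with weight $1$ if $\eta_x\geq\eta_{x+1}$. Otherwise it exchanges them with weight $\tau$ and pauses with weight $1-\tau$.
\item $T_0$ flips $\eta_1$ with weight $1$ if $\eta_1\leq0$. Otherwise it flips with weight $\gamma/\alpha$ and pauses with the remaining weight.
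\item $T_L$ flips $\eta_L$ with weight $1$ if $\eta_L\geq0$. Otherwise it flips with weight $\delta/\beta$ and pauses with the remaining weight.
\end{itemize}
The bulk matrices $T_x$ are invertible, since their eigenvalues are $1$ and $-\tau$. Locality means $T_xD=DT_x^T$ for all $x$. For any word $X$ in the $T_x$ and the inverses of the bulk matrices, it follows that
\begin{equation}\label{word}
XD=D\,(X^{\rm rev})^T,
\end{equation}
where $X^{\rm rev}$ is the word read backwards. All of this makes sense for $L=1$ as well, and we include that case.

\subsubsection{Technical lemma}

Let $Y=T_0T_1\cdots T_{L-1}T_LT_{L-1}\cdots T_1$.

\begin{lmm}\label{L:sweep}
Assume the hypotheses of Theorem \ref{T:local}. Let $f$ be a function on a sector whose largest absolute label is $c'$. If $Yf=f$, and $f(\eta)=0$ whenever $\eta_1=-c'$, then $f=0$.
\end{lmm}

{\it Proof:} The word $Y$ moves a marker from site $1$ to site $L$ and back. Define its level as the label under the marker on the way out, that is, after $T_0$ and before $T_L$. At the start and on the way back, define the level as minus that label.

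By the list above, an exchange or a flip preserves the level, and a pause strictly increases it. A path from $\eta$ that contains a pause therefore ends at some $\eta'$ with $\eta'_1<\eta_1$. The unique path without a pause returns to $\eta$. With $a=\eta_1$, its weight is
\[
Y(\eta,\eta)=
\begin{cases}
\tau^{\#\{y\geq2\,:\,|\eta_y|>|a|\}}, & a\leq0,\\[1mm]
\dfrac{\gamma\delta}{\alpha\beta}\,\tau^{\#\{y\geq2\,:\,\eta_y>-a\}+\#\{y\geq2\,:\,\eta_y<a\}}, & a>0 .
\end{cases}
\]
By $\tau\neq1$ and \eqref{nonres}, this weight differs from $1$ unless $a=-c'$. Induction on $a$, starting from $-c'$, gives $f=0$. \qed

\subsubsection{Main steps}

Fix a sector for $\xi$ and a sector for $\eta$, with largest absolute labels $c$ and $c'$ respectively. We use induction on $L$.

Step 1: We claim that $D$ is constant on the set $\{\xi_1=c,\ \eta_1=-c'\}$. For $L=1$ this set is a single point. For $L\geq2$ put
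\[
D'(\xi',\eta')=D\big((c,\xi'),(-c',\eta')\big),
\]
a function on a product of two sectors for the sites $2,\dots,L$. It inherits the relations for $T_2,\dots,T_L$.

To obtain the relation for the left boundary, take $X=T_1T_0T_1^{-1}$. For $|a|\leq c$ the matrix $T_1$ sends $(c,a)$ to $(a,c)$ with weight $1$, and so $T_1^{-1}$ sends $(a,c)$ to $(c,a)$ with weight $1$. Hence $X$ acts on $(c,\xi')$ as $T_0$ acts on $\xi'$. Likewise, for $|b|\leq c'$ the matrix $T_1$ sends $(b,-c')$ to $(-c',b)$ with weight $1$. Hence $X^{\rm rev}=T_1^{-1}T_0T_1$ acts on $(-c',\eta')$ as $T_0$ acts on $\eta'$.

By \eqref{word}, $D'$ is a local self-duality function on $L-1$ sites with the same rates. Condition \eqref{nonres} is inherited, so $D'$ is constant by the induction hypothesis. Subtracting this constant from $D$, we may assume that $D=0$ on $\{\xi_1=c,\ \eta_1=-c'\}$.

Step 2: Let $\xi_1=c$. The word $Y^{\rm rev}$ carries the label $c$ to site $L$, flips it, carries it back and flips it again. Every one of these steps has weight $1$, so the word sends $\xi$ to itself with weight $1$. By \eqref{word}, $f=D(\xi,\cdot)$ satisfies $Yf=f$. Lemma \ref{L:sweep} gives $D(\xi,\cdot)=0$.

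Step 3: Suppose that $D(\xi,\cdot)=0$ and that $\cL_x$ takes $\xi$ to $\xi'$ with positive rate. Locality gives $D(\xi',\cdot)=0$. Since $r,\ell,\alpha,\beta>0$, the process is irreducible on each sector. Hence $D=0$. \qed

\subsection{Proof of Theorem \ref{T:irred}}

\subsubsection{Reformulation of the problem}

We use the occupation numbers $\sigma_x=\one_{\eta_x=1}$. The polynomial $\chi_z$ is monic in $\lambda$, and its total degree equals its degree in $\lambda$. Every factor can therefore be normalized to have the same two properties.

For $\alpha=\delta=0$ the number of particles cannot increase, so $W_z$ is block triangular and
\begin{equation}\label{blocks}
\chi_z\big|_{\alpha=\delta=0}=\prod_{k=0}^L\chi^{(k)},\qquad \chi^{(k)}=\det\big(\lambda-W^{(k)}+\gamma\sigma_1+\beta\sigma_L\big).
\end{equation}
Here $W^{(k)}$ is the generator of the closed ASEP with $k$ particles. The $\chi^{(k)}$ do not depend on $z$.

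We first show that the $\chi^{(k)}$ are irreducible, so that each factor of $\chi_z$ is made up of whole blocks. We then use the limit of slow boundaries to show that the blocks $k$ and $k+1$ belong to the same factor unless $z=\tau^k$.

\subsubsection{Technical lemmas}

\begin{lmm}\label{L:blocks}
Let $L\geq3$. The set of $\tau\in\C$ for which some $\chi^{(k)}$ is reducible in $\C[\lambda,\beta,\gamma]$ is finite and consists of algebraic numbers.
\end{lmm}

{\it Proof:} The polynomial $\chi^{(k)}$ has total degree $\binom Lk$ for every $\tau$, and its coefficients lie in $\Z[\tau]$. By (F1), applied to its homogenization, the set in question is Zariski closed. It is also stable under all automorphisms of $\C$. It therefore suffices to find one value of $\tau$ outside it. We take the free-fermion point $\tau=-1$.

At this point the diagonal part of $W^{(k)}$ telescopes:
\[
-\sum_{x<L}\big[\sigma_x(1-\sigma_{x+1})-(1-\sigma_x)\sigma_{x+1}\big]=\sigma_L-\sigma_1 .
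\]
Put $p_1=\gamma+1$ and $p_2=\beta-1$. Let $K$ be the $L\times L$ matrix whose non-zero entries are
\[
K_{x,x+1}=1,\qquad K_{x+1,x}=-1,\qquad K_{11}=-p_1,\qquad K_{LL}=-p_2 .
\]
Identify functions of $k$-particle configurations with antisymmetric functions of $k$ coordinates. Then $W^{(k)}-\gamma\sigma_1-\beta\sigma_L$ is the sum of $k$ copies of $K$, one acting on each coordinate. If $\epsilon_1,\dots,\epsilon_L$ are the eigenvalues of $K$, it follows that
\begin{equation}\label{subsets}
\chi^{(k)}=\prod_{I\subseteq\Lambda,\ |I|=k}\Big(\lambda-\sum_{i\in I}\epsilon_i\Big).
\end{equation}

Define $F_0=1$, $F_1=\lambda$ and $F_{i+1}=\lambda F_i+F_{i-1}$. Expanding in the two corner entries gives
\[
\det(\lambda-K)=F_L+(p_1+p_2)F_{L-1}+p_1p_2F_{L-2}.
\]
Consecutive $F_i$ are coprime, and $\lambda=(F_L-F_{L-2})/F_{L-1}$. So the map $\lambda\mapsto(F_L:F_{L-1}:F_{L-2})$ is birational onto an irreducible plane curve of degree $L$. By (F2) the $\epsilon_i$ are distinct, and their Galois group over $\C(p_1+p_2,p_1p_2)$ is the symmetric group. Over the quadratic extension $\C(\beta,\gamma)$ the Galois group still contains the alternating group. For $L\geq3$ the latter is transitive on $k$-subsets.

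It remains to show that the roots in \eqref{subsets} are distinct. Otherwise there is a non-zero rational vector $\nu$ with $\sum_i\nu_i=0$ and $\sum_i\nu_i\epsilon_i=0$. The space of such vectors is invariant under the alternating group. Choose a $3$-cycle $\kappa$ with $\kappa\nu\neq\nu$. The vector $\nu-\kappa\nu$ and its image under $\kappa$ span the plane of sum-zero vectors supported on the three moved indices, since $\kappa$ has no rational eigenvector in this plane. The three corresponding $\epsilon_i$ are then equal, which is a contradiction.

Thus the Galois group permutes the distinct roots of $\chi^{(k)}$ transitively. Being monic, $\chi^{(k)}$ is irreducible in $\C[\lambda,\beta,\gamma]$. \qed

We let $\mathcal E_L$ be the set of Lemma \ref{L:blocks} together with $1$. From now on $\tau>0$ and $\tau\notin\mathcal E_L$. We put
\[
[k]=\frac{1-\tau^k}{1-\tau^L},\qquad b_k=\alpha[L-k],\qquad d_k=[k]\big(\beta+\gamma\tau^{L-k}\big).
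\]
These satisfy
\begin{equation}\label{gap}
d_{k+1}-d_k=[1]\big(\beta\tau^k+\gamma\tau^{L-k-1}\big).
\end{equation}
The \emph{lowest part} of a polynomial is its non-zero homogeneous component of least degree. The lowest part of a product is the product of the lowest parts.

\begin{lmm}\label{L:slow}
Up to non-zero constants, the lowest part of $\chi^{(k)}$ is $\lambda+d_k$, and the lowest part of $\chi_z$ is $\theta=\det(\lambda-\Gamma)$. Here $\Gamma$ is a tridiagonal matrix indexed by $0,\dots,L$ whose entries are linear forms in the boundary rates. For $\delta=0$ they are
\[
\Gamma_{k,k+1}=b_k,\qquad \Gamma_{k,k-1}=[k]\big(\beta z+\gamma\tau^{L-k}\big),\qquad \Gamma_{kk}=-b_k-d_k .
\]
\end{lmm}

{\it Proof:} The closed ASEP with $k$ particles is irreducible. Its reversible probability measure $\mu_k$ is proportional to $\tau^{\#\{x<y\,:\,\sigma_x=1,\ \sigma_y=0\}}$, and the normalization is a Gaussian binomial coefficient. Taking ratios of such coefficients gives
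\begin{gather*}
\mu_k(\sigma_L=1)=[k],\qquad \mu_k(\sigma_1=0)=[L-k],\\
\mu_k(\sigma_1=1)=1-[L-k]=\tau^{L-k}[k].
\end{gather*}

Split the space of all functions into the functions of the particle number and the functions with mean zero under every $\mu_k$. The bulk generator vanishes on the first summand and acts on the second as an invertible matrix $W'$. In this decomposition
\[
\lambda-W_z=\begin{pmatrix}\lambda-\Gamma & *\\ * & -W'+*\end{pmatrix},
\]
where each $*$ is a block of linear forms in $\lambda,\alpha,\beta,\gamma,\delta$. The matrix $\Gamma$ is the boundary part of $W_z$ averaged over the $\mu_k$, so it has the stated entries. The determinant equals $\det(-W')\,\theta$ plus terms of degree at least $L+2$. The same argument within one block gives the claim for $\chi^{(k)}$. \qed

\begin{lmm}\label{L:V}
For $0\leq m\leq L$ the space $V_m$ has dimension $\Delta_m$. It is invariant under $W_{\tau^m}$ for all boundary rates.
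\end{lmm}

{\it Proof:} For $M_1(\xi)=m$ we have $Q_\xi(\eta,J)=\tau^{mJ}Q_\xi(\eta,0)$. Invariance thus follows from Lemma \ref{L:Q}.

Put $Z_x=\tau^{\sum_{y>x}\sigma_y}$ and $P_x=\sigma_xZ_x$. At $J=0$ we have
\[
Q_x^1=P_x,\qquad Q_x^{-1}=\tau^{x-L}(Z_x-P_x),\qquad Z_x=1+(\tau-1)\sum_{y>x}P_y .
\]
So $V_m$ consists of polynomials of degree at most $m$ in the $P_x$. The relation $P_x^2=P_xZ_x$ either removes a repeated factor or moves it to the right. Using it repeatedly reduces every such polynomial to square-free monomials of degree at most $m$. Hence $\dim V_m\leq\Delta_m$.

Conversely, for each $I\subseteq\Lambda$ with $|I|\leq m$ choose a set $I'$ of $m-|I|$ sites disjoint from $I$. The function $\prod_{x\in I}P_x\prod_{y\in I'}Z_y$ lies in $V_m$. It is non-zero exactly when all sites of $I$ are occupied. These $\Delta_m$ functions are triangular with respect to inclusion, and hence linearly independent. \qed

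\subsubsection{Main steps}

Step 1: By \eqref{gap} and Lemma \ref{L:slow}, the irreducible polynomials $\chi^{(k)}$ are pairwise distinct. By \eqref{blocks}, each irreducible factor $\phi$ of $\chi_z$ therefore satisfies
\[
\phi\big|_{\alpha=\delta=0}=\prod_{k\in\cK}\chi^{(k)}
\]
for a non-empty set $\cK=\cK(\phi)$, and these sets partition $\{0,\dots,L\}$.

Setting variables to zero cannot lower the degree of the lowest part. So the lowest part of $\phi$ has degree at most $|\cK|$. The degrees of the lowest parts of all factors add up to $L+1$, and so equality holds for each factor. The lowest part of $\phi$ is thus a constant multiple of a homogeneous divisor $\theta_\cK$ of $\theta$ with
\[
\theta_\cK\big|_{\alpha=\delta=0}=\prod_{k\in\cK}(\lambda+d_k).
\]
In particular, the sum of the roots of $\theta_\cK$ in $\lambda$ is a \emph{linear form} in the boundary rates.

Step 2: Let $\delta=0$ and $\beta,\gamma>0$. By \eqref{gap} the $d_k$ are distinct. For small $\alpha$ the roots of $\theta$ are therefore analytic functions $\lambda_k(\alpha)$ with $\lambda_k(0)=-d_k$, and the roots of $\theta_\cK$ are those with $k\in\cK$. Expanding the tridiagonal determinant gives
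\[
\theta=\prod_{k=0}^L(\lambda+b_k+d_k)-\sum_{k=0}^{L-1}b_k\Gamma_{k+1,k}\prod_{i\neq k,k+1}(\lambda+d_i)+O(\alpha^2).
\]
Hence
\[
\lambda_k'(0)=-[L-k]+\rho_k-\rho_{k-1},
\]
where $\rho_{-1}=\rho_L=0$ and, for $0\leq k\leq L-1$,
\begin{equation}\label{rho}
\rho_k=\frac{[L-k]\,\Gamma_{k+1,k}}{d_{k+1}-d_k}=\frac{[L-k][k+1]}{[1]}\cdot\frac{\beta z+\gamma\tau^{L-k-1}}{\beta\tau^k+\gamma\tau^{L-k-1}} .
\end{equation}

Step 3: By Step 1, $\sum_{k\in\cK}\lambda_k'(0)$ does not depend on $\beta$ and $\gamma$. So the rational function
\[
\sum_{k=0}^{L-1}\big(\one_\cK(k)-\one_\cK(k+1)\big)\rho_k
\]
of $\beta/\gamma$ is constant. By \eqref{rho}, $\rho_k$ has a pole at $\beta/\gamma=-\tau^{L-1-2k}$ unless $z=\tau^k$, and it has no other pole. These points are different for different $k$. It follows that
\[
\one_\cK(k)=\one_\cK(k+1)\qquad\mbox{whenever } z\neq\tau^k .
\]

In case (a) this forces $\cK=\{0,\dots,L\}$, so $\chi_z$ is irreducible. In case (b) it shows that $\chi_z$ has at most two irreducible factors. The space $V_m$ does not depend on the boundary rates. By Lemma \ref{L:V} it yields a polynomial factor of degree $\Delta_m$, with $0<\Delta_m<2^L$. This factor and its cofactor are therefore both irreducible. \qed

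\subsection{Proof of Corollary \ref{C:size}}

At each point of $O$ the $f_i$ span a non-zero invariant subspace of $W_z$. Every eigenvalue of $W_z$ on this subspace is an eigenvalue of $G$. The resultant of $\chi_z$ and $\det(\lambda-G)$ with respect to $\lambda$ thus vanishes on $O$, and so it is zero in the field generated by the entries of $G$. Some root of $\chi_z$ therefore has degree at most $ep$ over $\C(\alpha,\beta,\gamma,\delta)$. By Theorem \ref{T:irred} and Gauss's lemma, this degree is $2^L$ in case (a), and $\Delta_m$ or $2^L-\Delta_m$ in case (b).

For $z=1$ the eigenvalue $0$ is algebraically simple, with constant eigenfunction. If some $f_i$ is non-constant, the invariant subspace carries a non-zero eigenvalue. The same argument then applies to $\chi_1/\lambda$. \qed

\end{document}
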